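\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ques}[defi]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\KM}{\mathrm{K}^{M}}
\newcommand{\Kt}{\mathrm{K}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}

\title{Number Fields Are Not Determined\\ by Their Milnor K-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
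We prove that non-isomorphic number fields can have isomorphic Milnor K-rings,
with integral coefficients. This happens for $\qq(\sqrt3)$, $\qq(\sqrt5)$ and
$\qq(\sqrt{13})$. The reconstruction theorems of Bogomolov--Tschinkel,
Cadoret--Pirutka and Topaz therefore do not extend to all finitely generated
fields. More generally, under explicit hypotheses on roots of unity and on the
order of the tame kernel, two number fields have isomorphic Milnor K-rings
exactly when they have the same signature and isomorphic tame kernels. The
Milnor K-ring of such a field, for instance of $\qq$, has continuum many
automorphisms.

\medskip\noindent
2020 Mathematics Subject Classification: Primary 19D45; Secondary 11R70, 19F15

\noindent
Keywords and Phrases: Milnor K-theory, tame kernel, Hilbert reciprocity,
reconstruction of fields
\end{abstract}

\section{Introduction}

Bogomolov and Tschinkel discovered that a function field of dimension at least
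two over an algebraically closed field of characteristic zero can be recovered
from its Milnor K-ring \cite{BoTs}. Recall that for a field $K$ this is the
graded ring
\[
\KM_*(K)=\Bigl(\bigoplus_{i\ge0}(K^\times)^{\otimes i}\Bigr)\Big/
\bigl(x\otimes(1-x)\mid x\in K\setminus\{0,1\}\bigr).
\]
Cadoret and Pirutka proved the analogous result over finite fields and over
algebraically closed fields of any characteristic \cite{CP}. Topaz treated
arbitrary fields of sufficiently large transcendence degree, up to purely
inseparable extensions \cite{Top}. These results leave open whether every
finitely generated field is determined by its Milnor K-ring. In particular they
do not apply to number fields, which are determined by their absolute Galois
groups by the theorem of Neukirch and Uchida.

We show that the answer is negative. The reason can already be seen for $\qq$,
where the real symbol and the tame symbols give an isomorphism
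\[
\KM_2(\qq)\cong\{\pm1\}\oplus\bigoplus_p\ff_p^\times .
\]
It looks as if the primes could be read off from the orders of the summands.
However, each $\ff_p^\times$ splits into its primary components, and it turns
out that the ring does not know which components belong to the same prime. To
compare two fields one should thus match pairs $(p,\ell)$ with $\ell\mid p-1$,
separately for each prime $\ell$. This is a task for the Chebotarev Density
Theorem.

One also has to match elements. Approximation produces an element with
prescribed behaviour at finitely many primes, but it introduces further prime
factors. Such a factor $p$ does no harm if its exponent is a multiple of $p-1$.
We will see that this can be arranged whenever the prescription is consistent
with Hilbert reciprocity.

In Definition \ref{plain} we single out the class of \emph{plain} number fields
for which we carry this out. It contains $\qq$. For squarefree
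$d\ne\pm1,\pm2$ with $d\not\equiv6\bmod9$, it contains $\qq(\sqrt d)$ as soon
as the order of the tame kernel is $2^{r_1}$ times a number prime to $6$, where
$r_1$ is the number of real places.

\begin{thm*}
Let $K$ and $L$ be plain number fields. The graded rings $\KM_*(K)$ and
$\KM_*(L)$ are isomorphic if and only if $K$ and $L$ have the same signature
and the tame kernels $\Kt(\mathcal O_K)$ and $\Kt(\mathcal O_L)$ are isomorphic.
\end{thm*}

The closest earlier results concern coefficients modulo one fixed integer.
Perlis, Szymiczek, Conner and Litherland \cite{PSCL} classified global fields
up to Witt equivalence by matching quadratic Hilbert symbols one place at a
time. Czoga{\l}a and S{\l}adek \cite{CS} studied Hilbert symbols of higher
degree in the same way. Our treatment of square classes follows \cite{PSCL}.
Koymans and Pagano \cite{KP} used a back-and-forth argument to find imaginary
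quadratic fields whose maximal two-step nilpotent Galois groups are isomorphic.
We also argue back and forth. The additional difficulty is that we need an
isomorphism of the discrete groups $K^\times$ and $L^\times$ which respects the
symbols for all primes $\ell$ at once, including the part of $\KM_2$ that no
local symbol detects.

Sections \ref{sectsymbols} and \ref{sectsquares} contain preliminaries. The two
existence statements sketched above are proven in Sections \ref{sectsites} and
\ref{sectelements}, and they are combined in Section \ref{sectiso}. In Section
\ref{sectquad} we derive the following.

\begin{cor*}
The fields $\qq(\sqrt3)$, $\qq(\sqrt5)$ and $\qq(\sqrt{13})$ have isomorphic
Milnor K-rings. So do the fields $\qq(\sqrt{10})$, $\qq(\sqrt{11})$ and
$\qq(\sqrt{53})$.
\end{cor*}

\section{Symbols and notation}\label{sectsymbols}

Let $K$ be a number field of signature $(r_1,r_2)$. We write
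$\Kt(K)=\KM_2(K)$ additively. One has $\{x,y\}=-\{y,x\}$ and
$\{x,x\}=\{x,-1\}$. The relations of the Milnor K-ring are generated in degree
two. Hence an isomorphism of graded rings $\KM_*(K)\to\KM_*(L)$ amounts to a
pair of isomorphisms $\varphi:K^\times\to L^\times$ and $\psi:\Kt(K)\to\Kt(L)$
with $\psi\{x,y\}=\{\varphi x,\varphi y\}$.

We identify a finite place $v$ with its normalised valuation, and write $K_v$
for the completion, $k(v)$ for the residue field and $q_v=|k(v)|$. The place is
\emph{odd} if $q_v$ is odd, and \emph{dyadic} otherwise. The tame symbol at $v$
sends $(x,y)$ to the residue of $(-1)^{v(x)v(y)}x^{v(y)}y^{-v(x)}$. The
quadratic Hilbert symbol at any place $v$ is denoted $(x,y)_v$.

A \emph{finite site} over $v$ is a pair $s=(v,\ell)$, where $\ell$ is a prime
dividing $q_v-1$. Let $M_s$ be the $\ell$-primary component of $k(v)^\times$.
Its order $n_s$ is the \emph{level} of $s$. Put
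$D_s=K_v^\times/K_v^{\times n_s}$. The $\ell$-primary component of the tame
symbol is a pairing
\[
\langle\ ,\ \rangle_s:D_s\times D_s\to M_s .
\]
By Hensel's Lemma we may identify the image of the units in $D_s$ with $M_s$.
For a uniformiser $\pi$ we then have
$D_s=M_s\times\langle\pi\rangle\cong(\zz/n_s)^2$, and for $u,u'\in M_s$
\begin{equation}\label{eqpairing}
\langle u,u'\rangle_s=1,\qquad
\langle u,\pi\rangle_s=u=\langle\pi,u\rangle_s^{-1},\qquad
\langle\pi,\pi\rangle_s=(-1)^{n_s-1}.
\end{equation}
A real place $v$ also counts as a site $s$, with $n_s=2$, $M_s=\{\pm1\}$,
$D_s=K_v^\times/K_v^{\times2}$ and the Hilbert symbol as its pairing. A site is
\emph{even} if its level is even. For an even site $s$ over $v$ one has
\begin{equation}\label{eqhilbert}
(x,y)_v=\langle x,y\rangle_s^{n_s/2}.
\end{equation}
The pairings at all sites define a homomorphism
\[
h:\Kt(K)\to\bigoplus_sM_s ,
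\]
whose kernel we denote by $T_K$.

\begin{thm}\label{classical}
Let $K$ be a number field.
\begin{enumerate}[(a)]
\item The map $h$ is surjective and $T_K$ is finite.
\item Every element of $\Kt(K)$ killed by $2$ equals $\{-1,y\}$ for some
$y\in K^\times$.
\item For every prime power $n$, the Galois symbol
$\Kt(K)/n\to H^2(K,\mu_n^{\otimes2})$ is an isomorphism.
\item $\KM_3(K)\cong(\zz/2)^{r_1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Surjectivity follows from Moore's exact sequence \cite[\S16]{Mil}, and
finiteness is Garland's theorem \cite{Gar}. For (b) and (c) see
\cite[\S\S5--6]{Tate}, and for (d) see \cite{BaTa}.
\end{proof}

The tame kernel $\Kt(\mathcal O_K)$ is the kernel of all tame symbols. By (a) it
is an extension of $(\zz/2)^{r_1}$ by $T_K$.

\begin{defi}\label{plain}
A number field $K$ is \emph{plain} if the following hold.
\begin{enumerate}[(i)]
\item None of $-1,2,-2$ is a square in $K$.
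\item For every odd prime $\ell$, the field $K(\mu_\ell)$ does not contain
$\mu_{\ell^2}$, and no completion of $K$ at a place above $\ell$ contains
$\mu_\ell$.
\item The order of $T_K$ is not divisible by any prime $\ell$ with
$[K(\mu_\ell):K]\le2$.
\end{enumerate}
\end{defi}

For plain $K$ the group $T_K$ has odd order, so
$\Kt(\mathcal O_K)\cong(\zz/2)^{r_1}\times T_K$. Let $\kappa$ be the cyclotomic
character of $K$. By (i) its $2$-adic component is onto $\zz_2^\times$. By
(ii), for odd $\ell$ its $\ell$-adic component is non-trivial modulo $\ell$ and
has image containing $1+\ell\zz_\ell$.

\begin{lem}\label{divisible}
Let $K$ be plain. Then $T_K$ consists of the elements of odd order which lie in
$n\Kt(K)$ for every odd prime power $n$.
\end{lem}
\begin{proof}
Such elements have trivial image in each of the finite groups $M_s$. Conversely,
let $t\in T_K$ and let $n$ be a power of an odd prime $\ell$. For finite
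$v\nmid\ell$, the tame symbol identifies $H^2(K_v,\mu_n^{\otimes2})$ with
$k(v)^\times/k(v)^{\times n}$. For $v\mid\ell$ this group vanishes by local
duality and (ii), and it vanishes for infinite $v$. So the Galois symbol of $t$
is locally trivial everywhere.

By Poitou--Tate duality \cite[Theorem 8.6.7]{NSW}, the locally trivial classes
in $H^2(K,\mu_n^{\otimes2})$ are dual to those in $H^1(K,\mu_n^{\otimes-1})$.
The latter vanish by the Chebotarev Density Theorem, because the module is split
by the cyclic extension $K(\mu_n)/K$. Now apply Theorem \ref{classical}(c).
\end{proof}

\section{Square classes}\label{sectsquares}

\begin{lem}\label{parities}
Let $K$ be plain.
\begin{enumerate}[(a)]
\item For every finite set $S$ of odd places there is $y\in K^\times$, with
arbitrarily prescribed signs at the real places, such that $S$ is the set of odd
places $v$ with $v(y)$ odd.
\item $K$ has exactly one dyadic place.
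\end{enumerate}
\end{lem}
\begin{proof}
Since $|T_K|$ is odd, $h$ is bijective on $2$-primary components. The component
of $h\{-1,y\}$ is $(-1)^{v(y)}$ at a site $(v,2)$, and it is the sign of $y$ at
a real site. Thus (a) follows from Theorem \ref{classical}(b).

If there were two dyadic places, some quaternion algebra $(a,b)_K$ would be
ramified at exactly these two. By \eqref{eqhilbert} all components of
$h\{a,b\}$ would be squares. Then $\{a,b\}\in2\Kt(K)$, so all Hilbert symbols
$(a,b)_v$ would be trivial, a contradiction.
\end{proof}

We write $\dd$ for the dyadic place of a plain field. A \emph{frame} is a finite
set $C$ of sites containing all real sites. For a frame $C$ put
\begin{align*}
\Sel(C)&=\{x\in K^\times/K^{\times2}\mid v(x)\text{ is even for all odd }v
\text{ with }(v,2)\notin C\},\\
V(C)&=K_\dd^\times/K_\dd^{\times2}\times\prod_{s\in C\text{ even}}D_s/D_s^2 .
\end{align*}
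The product of the Hilbert symbols is a non-degenerate symmetric bilinear form
on the $\ff_2$-vector space $V(C)$.

\begin{prop}\label{lagrangian}
Let $K$ be plain and let $C$ be a frame with $k$ finite even sites. An element
of $\Sel(C)$ which is a square at $\dd$ and at these $k$ sites is trivial.
Viewed as a subspace of $V(C)$, the group $\Sel(C)$ has dimension $r_1+r_2+1+k$
and is its own orthogonal complement.
\end{prop}
\begin{proof}
Let $x$ be an element as in the first claim. It has even valuation at all odd
places. If it is non-trivial, it is a non-square at some odd place $v$. Take a
totally positive $y$ as in Lemma \ref{parities}(a) for $S=\{v\}$. Then $v$ is
the only place at which the Hilbert symbol of $x$ and $y$ is $-1$. This
contradicts Hilbert reciprocity.

By Lemma \ref{parities}(a), the class group of $\mathcal O_K[\frac12]$ has odd
order. For $k=0$ it follows that $\Sel(C)$ is the group of units of this ring
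modulo squares, which has dimension $r_1+r_2+1$. By the same lemma, each finite
even site raises the dimension by one. The space $V(C)$ has dimension
$(r_1+2r_2+2)+r_1+2k$, which is twice that of $\Sel(C)$. Finally, $\Sel(C)$ is
orthogonal to itself by Hilbert reciprocity.
\end{proof}

\begin{lem}\label{seed}
Let $K$ and $L$ be plain of the same signature. Let $C$ and $C'$ be their sets
of real sites, identified by some bijection. There is an isometry
$\delta:K_\dd^\times/K_\dd^{\times2}\to L_\dd^\times/L_\dd^{\times2}$ such that
the resulting isometry $V(C)\to V(C')$ maps $\Sel(C)$ onto $\Sel(C')$, $-1$ to
$-1$, and $2$ to $2$.
\end{lem}
\begin{proof}
The groups $\Sel(C)$ and $\Sel(C')$ have the same dimension, and both realise
all systems of signs. In both, $-1$ and $2$ are linearly independent. So there
is an isomorphism $f:\Sel(C)\to\Sel(C')$ which preserves signs, $-1$ and $2$.
By Proposition \ref{lagrangian}, the two groups embed as subspaces $U$ and $U'$
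of the two dyadic square class groups, which have equal dimension. By
reciprocity, the dyadic symbol on $U$ and on $U'$ is determined by the signs.
Hence $f$ is an isometry $U\to U'$.

It remains to show that an isometry $f:U\to U'$ with $f(-1)=-1$ extends to any
further element $x\notin U$. The elements $x'$ with $(x',fu)_\dd=(x,u)_\dd$ for
all $u\in U$ form a coset of $U'^\perp$. Suppose that this coset lies in $U'$.
Then $U'^\perp\subseteq U'$, and comparing the dimensions of the radicals gives
$U^\perp\subseteq U$. Moreover, the coset contains some $fu_0$ with $u_0\in U$,
so $x\in u_0U^\perp\subseteq U$, which is false. We may therefore pick
$x'\notin U'$ in the coset. Since $(x,x)_\dd=(x,-1)_\dd$, and likewise for $x'$,
sending $x$ to $x'$ extends the isometry.
\end{proof}

\section{Sites with prescribed behaviour}\label{sectsites}

In this section and the next, $K$ is plain and $T=T_K$. Call a subgroup
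$\Gamma\subseteq K^\times$ \emph{saturated} if it is finitely generated and
$K^\times/\Gamma$ is torsion-free. Then $\Gamma$ is the product of $\{\pm1\}$
and a free abelian group, and $\Gamma/\Gamma^n$ embeds into
$K^\times/K^{\times n}$ for all $n$. Groups of $S$-units are saturated, so every
finite set lies in a smallest saturated subgroup.

Let $s$ be a site of level $n$ and let $\zeta\in M_s$. Choose $\beta\in\Kt(K)$
such that $h(\beta)$ is $\zeta$ at $s$ and trivial elsewhere. Then $n\beta\in T$,
and its class modulo $nT$ does not depend on $\beta$. This defines a
homomorphism
\[
e_s:M_s\to T/nT .
\]

\begin{prop}\label{sites}
Let $\Gamma\subseteq K^\times$ be saturated and let $n>1$ be a power of a prime
$\ell$. Let $\chi:\Gamma\to\zz/n$ be a homomorphism and let $t\in T/nT$. If
$\ell=2$, assume that $2\in\Gamma$, that $\chi(-1)=n/2$, and, if $n\ge4$, that
$\chi((-4)^{n/4})=0$.

Then there are infinitely many sites $s=(v,\ell)$ of level $n$ with the
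following property. The elements of $\Gamma$ are units at $v$, and $M_s$ has a
generator $\zeta$ such that $e_s(\zeta)=t$ and every $\gamma\in\Gamma$ has class
$\zeta^{\chi(\gamma)}$ in $D_s$.
\end{prop}
\begin{proof}
Let $E=K(\mu_n)$ and fix a generator $\xi$ of $\mu_n$. The kernel of
$K^\times/K^{\times n}\to E^\times/E^{\times n}$ is $N=H^1(\Gal(E/K),\mu_n)$. It
is killed by $\kappa(\sigma)-1$ for each $\sigma$ in the abelian group
$\Gal(E/K)$.

\medskip
\emph{The case $\ell=2$.} Here $t=0$. For $n=2$ we have $N=0$. For $n\ge4$ we
claim that $N$ is generated by $(-4)^{n/4}=(1+\sqrt{-1})^n$. Since $\kappa$
takes the value $-1$ modulo $n$, the group $N$ is killed by $2$. Its elements
are thus represented by elements $x=\pm y^{n/2}$ with $y\in K^\times$. The
quadratic extensions of $K$ inside $K(\mu_{2^\infty})$ are generated by the
square roots of $-1$, $2$ and $-2$.
\begin{itemize}
\item If $x=y^{n/2}$, then $y$ is a square in $E$. So the class of $x$ is
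trivial for $n=4$, and is a power of $2^{n/2}=(-4)^{n/4}$ for $n\ge8$.
\item If $x=-y^{n/2}=(\xi y)^{n/2}$, then $\xi y$ is a square in $E$, so
$\sqrt y\in K(\mu_{2n})\setminus E$. This forces $n=4$ and
$y\in\pm2K^{\times2}$, so $x\in-4K^{\times4}$.
\end{itemize}
This proves the claim. Hence $\chi$ is trivial on $\Gamma\cap E^{\times n}$. By
Kummer theory and the Chebotarev Density Theorem, there are infinitely many
places $w$ of $E$, of degree one over $\qq$, such that
\begin{equation}\label{eqkummer}
\gamma^{(q_w-1)/n}\equiv\xi^{\chi(\gamma)}\bmod w
\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
Taking $\gamma=-1$ shows that $m=(q_w-1)/n$ is odd. So for the place $v$ below
$w$, the site $s=(v,2)$ has level $n$. The generator $\zeta$ of $M_s$ with
$\zeta^m\equiv\xi\bmod w$ is as required.

\medskip
\emph{The case of odd $\ell$.} Choose $\sigma\in\Gal(E/K)$ restricting to a
generator of $\Gal(K(\mu_\ell)/K)$. Then $\kappa(\sigma)\not\equiv1\bmod\ell$.
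So $N=0$, and $\Gal(E(\Gamma^{1/n})/E)=\Hom(\Gamma,\mu_n)$.

To control $e_s$ we use a map from a class group, which goes back to Tate
\cite{Tate} and Keune \cite{Keu}. For a finite place $w$ of $E$ above $v$, let
$\nu(w)\in k(v)^\times$ be the norm of the residue of $\xi$ at $w$. Extend
$\nu$ to a homomorphism from the divisor group of $E$ to the $n$-torsion of
$\bigoplus_sM_s$.

This map is surjective. Indeed, let $(v,\ell)$ be a site of level $n'$. If
$n'\ge n$, then $k(w)=k(v)$ and $\nu(w)$ has order $n$. Otherwise $k(w)/k(v)$
has degree $f=n/n'$, and $\nu(w)=\xi^{(q_v^f-1)/(q_v-1)}$ has order $n'$.

For a divisor $D$ choose $\beta$ with $h(\beta)=\nu(D)$, and let $\rho(D)$ be
the class of $n\beta$ in $T/nT$. Then $\rho$ is a homomorphism, and it is
surjective by Lemma \ref{divisible}. If $D$ is the divisor of $y\in E^\times$,
we may take for $\beta$ the transfer of $\{\xi,y\}$, since the transfer
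corresponds to the norm under tame symbols \cite[\S7.4]{GS}. This $\beta$ is
killed by $n$. So $\rho$ factors through the class group of $E$. It corresponds
to an unramified abelian extension $H/E$ with group $T/nT$. From the definition,
$\nu(\tau w)=\nu(w)^{1/\kappa(\tau)}$ for $\tau\in\Gal(E/K)$. In particular
$H/K$ is Galois.

Conjugation by $\sigma$ acts on the Galois groups over $E$ of
\[
E(\Gamma^{1/n}),\qquad H,\qquad E(\mu_{n^2})
\]
by the scalars $\kappa(\sigma)$, $\kappa(\sigma)^{-1}$ and $1$ respectively. The
first and the third are different modulo $\ell$. If $H\ne E$, then $\ell$
divides $|T|$, and by condition (iii) all three are different modulo $\ell$.
Therefore the Galois group of the compositum over $E$ is the product of the
three groups.

We can thus find infinitely many places $w$ of $E$, of degree one over $\qq$,
which satisfy \eqref{eqkummer}, $\rho(w)=t$ and $q_w\equiv1+n\bmod n^2$. For the
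place $v$ below $w$, the site $s=(v,\ell)$ has level $n$. Raising to the power
$(q_w-1)/n\equiv1\bmod n$ is the projection of $k(v)^\times$ onto $M_s$. So the
residue $\zeta$ of $\xi$ at $w$ is as required.
\end{proof}

\section{Elements with prescribed symbols}\label{sectelements}

Let $C$ be a frame. We say that a subgroup $\Gamma\subseteq K^\times$ is
\emph{supported on $C$} if $n_s\mid v(\gamma)$ for all $\gamma\in\Gamma$ and all
sites $s=(v,\ell)\notin C$.

A family of open subgroups $U_v\subseteq K_v^\times$, indexed by all places, is
\emph{adapted to $C$} if the following hold.
\begin{enumerate}
\item[(A1)] $U_v=\{z\mid q_v-1\text{ divides }v(z)\}$ for almost all finite $v$.
\item[(A2)] If $v$ is odd and $(v,2)\notin C$, then $U_v$ contains a non-square
unit.
\item[(A3)] Let $s$ be a site over $v$ and let $z\in U_v$. If $s\in C$, then $z$
is trivial in $D_s$. If $s\notin C$, then $n_s\mid v(z)$.
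\end{enumerate}

\begin{prop}\label{elements}
Let $(U_v)$ be adapted to $C$. Let $(y_v)$ be an id\`ele whose image in $V(C)$
lies in $\Sel(C)$, and such that $v(y_v)$ is even for all odd $v$ with
$(v,2)\notin C$. Then there is $y\in K^\times$ with $y\in y_vU_v$ for all $v$.
\end{prop}
\begin{proof}
Let $U$ be the group of id\`eles with components in the $U_v$. Then $K^\times U$
is open in the id\`ele group, so it has finite index. It suffices to show that
every character $\lambda$ of the quotient is trivial on $(y_v)$.

By class field theory we may view $\lambda$ as a character of the absolute
Galois group of $K$. By (A1) and the Chebotarev Density Theorem,
\[
\lambda(\sigma)^{\kappa(\sigma)-1}=1\qquad\text{for all }\sigma .
\]
For odd $\ell$, the $\ell$-primary component of $\lambda$ is therefore trivial
on all $\sigma$ with $\kappa(\sigma)\not\equiv1\bmod\ell$. The square of the
$2$-primary component is trivial on all $\sigma$ with
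$\kappa(\sigma)\not\equiv1\bmod4$. Each of these sets is the complement of a
proper subgroup, so it generates the Galois group. Hence $\lambda^2=1$.

It follows that $\lambda((z_v))=\prod_v(c,z_v)_v$ for some $c\in K^\times$. By
(A2), the class of $c$ lies in $\Sel(C)$. At odd places $v$ with
$(v,2)\notin C$, both $c$ and $y_v$ have even valuation, so $(c,y_v)_v=1$. The
product of the remaining symbols is the pairing in $V(C)$ of two elements of
$\Sel(C)$, which is trivial by Proposition \ref{lagrangian}.
\end{proof}

This lets us prescribe symbols modulo $T$. The next statement removes the
remaining ambiguity.

\begin{prop}\label{correction}
Let $(U_v)$ be adapted to $C$, and let $\Gamma$ be saturated and supported on
$C$. Every homomorphism $\Gamma\to T$ is of the form
$\gamma\mapsto\{\gamma,z\}$ for some $z\in K^\times$ lying in all $U_v$.
\end{prop}
\begin{proof}
For such $z$ we have $\{\gamma,z\}\in T$, by (A3) and \eqref{eqpairing}. So the
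homomorphisms in question form a subgroup $X$ of the finite group
$\Hom(\Gamma,T)$. Let $\ell$ be a prime dividing $|T|$. Let $T_\ell$ be the
$\ell$-primary component of $T$ and put $n=|T_\ell|$, so that
$T_\ell\cong T/nT$. The group $\Hom(\Gamma,T_\ell)$ is generated by the maps
$\gamma\mapsto\chi(\gamma)t$ with $\chi\in\Hom(\Gamma,\zz/n)$ and $t\in T_\ell$.
We show that these lie in $X$.

Take a site $s=(u,\ell)$ and a generator $\zeta$ as in Proposition \ref{sites}.
We may assume that $u$ is odd, that no site over $u$ lies in $C$, and that $U_u$
is as in (A1). The number $m=(q_u-1)/n$ is even and prime to $\ell$. Apply
Proposition \ref{elements} to an id\`ele with $u(y_u)=m$ and $y_v=1$ for
$v\ne u$. We obtain $y\in K^\times$ with $u(y)\equiv m\bmod(q_u-1)$ and
$y\in U_v$ for $v\ne u$.

For $\gamma\in\Gamma$, the element $h\{\gamma,y\}$ is $\zeta^{m\chi(\gamma)}$ at
$s$ and trivial elsewhere. The element $z=y^n$ lies in all $U_v$, and
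\[
\{\gamma,z\}=n\{\gamma,y\}\equiv m\chi(\gamma)t\bmod nT .
\]
So the $\ell$-primary component of an element of $X$ is
$\gamma\mapsto m\chi(\gamma)t$. As $m$ is prime to $\ell$, this finishes the
proof.
\end{proof}

\section{Isomorphisms of Milnor K-rings}\label{sectiso}

Let $K$ and $L$ be plain. For a frame $C$ of either field, put
$B_C=h^{-1}(\bigoplus_{s\in C}M_s)$.

\begin{defi}
A \emph{partial isomorphism} from $K$ to $L$ consists of
\begin{itemize}
\item frames $C$ of $K$ and $C'$ of $L$, and a bijection $s\mapsto s'$ between
them;
\item for each $s\in C$, isomorphisms $\theta_s:M_s\to M_{s'}$ and
$\varphi_s:D_s\to D_{s'}$ with
$\langle\varphi_sx,\varphi_sy\rangle_{s'}=\theta_s\langle x,y\rangle_s$;
\item an isometry
$\delta:K_\dd^\times/K_\dd^{\times2}\to L_\dd^\times/L_\dd^{\times2}$;
\item an isomorphism $\psi:B_C\to B_{C'}$ with
$h\circ\psi=(\bigoplus_s\theta_s)\circ h$;
\item saturated subgroups $\Gamma\subseteq K^\times$ and
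$\Gamma'\subseteq L^\times$, supported on $C$ and $C'$ respectively, and an
isomorphism $\varphi:\Gamma\to\Gamma'$.
\end{itemize}
By \eqref{eqhilbert}, $\delta$ and the $\varphi_s$ induce an isometry
$\Phi:V(C)\to V(C')$. We require the following.
\begin{enumerate}
\item[(P1)] For $\gamma\in\Gamma$, the map $\delta$ and each $\varphi_s$ send
the class of $\gamma$ to the class of $\varphi\gamma$.
\item[(P2)] $\psi\{\gamma_1,\gamma_2\}=\{\varphi\gamma_1,\varphi\gamma_2\}$ for
all $\gamma_1,\gamma_2\in\Gamma$.
\item[(P3)] $\Phi$ maps $\Sel(C)$ onto $\Sel(C')$, and $2$ to $2$.
\end{enumerate}
\end{defi}

Note that $\psi$ maps $T_K$ onto $T_L$, and that the definition is symmetric in
$K$ and $L$. Two sites over the same place of $K$ may be matched with sites over
different places of $L$.

\begin{lem}\label{addsite}
Given a partial isomorphism and a site $s\notin C$, there is an extension to the
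frame $C_1=C\cup\{s\}$, with the same $\Gamma$. There are infinitely many
possible choices for $s'$.
\end{lem}
\begin{proof}
Let $s=(v,\ell)$ have level $n$, and let $\zeta$ generate $M_s$. As $\Gamma$ is
supported on $C$, there is a homomorphism $\chi:\Gamma\to\zz/n$ such that
$\gamma$ has class $\zeta^{\chi(\gamma)}$ in $D_s$. We define a saturated group
$\Delta\supseteq\Gamma'$ and an extension $\chi':\Delta\to\zz/n$ of
$\chi\circ\varphi^{-1}$. For odd $\ell$ we take $\Delta=\Gamma'$.

Suppose that $\ell=2$. Let $\epsilon:\Sel(C)\to\zz/2$ be the homomorphism whose
kernel consists of the squares at $v$. On $\Gamma$ it agrees with $\chi$ modulo
$2$. Let $\Delta$ be a saturated group containing $\Gamma'$, the element $2$,
and representatives of $\Sel(C')$. Extend $\epsilon\circ\Phi^{-1}$ to a
homomorphism $\epsilon':\Delta/\Delta^2\to\zz/2$. Since $\Delta/\Gamma'$ is
free, and by (P1), we can choose $\chi'$ with $\chi'\equiv\epsilon'\bmod2$. We
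have $\chi'(-1)=\chi(-1)=n/2$. If $n\ge4$, then $(-4)^{n/4}$ is an $n$-th power
in $K_v$. As $\Phi(2)=2$, this gives
\[
\chi'\bigl((-4)^{n/4}\bigr)=\tfrac n4\chi(-1)+\tfrac n2\epsilon(2)=0 .
\]

In either case, apply Proposition \ref{sites} to $L$, $\Delta$, $\chi'$ and
$t=\psi(e_s(\zeta))$. It gives infinitely many sites $s'=(v',\ell)\notin C'$,
each with a generator $\zeta'$ of $M_{s'}$. Choose one, and put
$C_1'=C'\cup\{s'\}$. Choose uniformisers $\pi$ at $v$ and $\pi'$ at $v'$, and
set
\[
\theta_s(\zeta)=\zeta',\qquad\varphi_s(\zeta)=\zeta',\qquad\varphi_s(\pi)=\pi'.
\]
By \eqref{eqpairing} these maps respect the pairings, and (P1) holds for $s$.

Let $\beta$ and $\beta'$ be preimages under $h$ of $\zeta$ and $\zeta'$. Since
$e_{s'}(\zeta')=t$, we can change $\beta'$ by an element of $T_L$ to achieve
$n\beta'=\psi(n\beta)$. The quotient $B_{C_1}/B_C$ is cyclic of order $n$,
generated by $\beta$. So $\beta\mapsto\beta'$ extends $\psi$ as required.
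Condition (P2) is unaffected, and so is (P3) if $\ell$ is odd.

It remains to arrange (P3) for $\ell=2$. Let $\Phi_1:V(C_1)\to V(C_1')$ be the
new isometry. Because $\chi'\equiv\epsilon'\bmod2$, it agrees with $\Phi$ on the
subspace $\Sel(C)$ of $V(C_1)$. By Lemma \ref{parities}(a), the group
$\Sel(C_1)$ is generated by $\Sel(C)$ and an element $a$ with $v(a)$ odd.
Likewise $\Sel(C_1')$ is generated by $\Sel(C')$ and an element $a'$ with
$v'(a')$ odd.

The element $\Phi_1(a)$ is orthogonal to $\Sel(C')$. Multiplying $\pi'$ by a
non-square unit changes the sign of the pairing of $\Phi_1(a)$ with $a'$, and
preserves everything shown so far. So we may assume that $\Phi_1(a)$ is
orthogonal to all of $\Sel(C_1')$. By Proposition \ref{lagrangian} it then lies
in $\Sel(C_1')$, and (P3) follows by comparing dimensions.
\end{proof}

\begin{lem}\label{addelement}
Given a partial isomorphism and $x_0\in K^\times$, there is an extension whose
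group $\Gamma$ contains $x_0$.
\end{lem}
\begin{proof}
Assume that $x_0\notin\Gamma$. Let $\Gamma_1$ be the smallest saturated group
containing $\Gamma$ and $x_0$. Then $\Gamma_1/\Gamma$ is infinite cyclic; let
$x$ be a generator. By Lemma \ref{addsite} we may assume that $\Gamma_1$ is
supported on $C$. In particular, the class of $x$ lies in $\Sel(C)$. We look for
an image $y\in L^\times$ of $x$.

We first pick auxiliary places of $L$, which will ensure that $\Gamma'$ and $y$
generate a saturated group. Let $u$ be an odd place at which $\Gamma'$ consists
of units and over which there is no site of $C'$. For each odd prime
$r\mid q_u-1$, Proposition \ref{sites} gives a site $(u_r,r)$ such that the
elements of $\Gamma'$ are $r$-th powers at $u_r$. We take the places $u_r$ odd,
distinct from each other and from $u$, and with no site of $C'$ over them.

For each place $v$ of $L$, let $U_v$ be the group of all $z\in L_v^\times$ which
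satisfy the conditions in (A3) for $C'$, and moreover
\[
z\in L_v^{\times2}\ \text{ if }v=\dd,\qquad v(z)=0\ \text{ if }v=u,\qquad
z\in L_v^{\times r}\ \text{ if }v=u_r .
\]
This family is adapted to $C'$. Define an id\`ele $(y_v)$ as follows.
\begin{itemize}
\item If $v=\dd$, or if some site over $v$ lies in $C'$, let $y_v$ have class
$\varphi_s(x)$ at each site $s'\in C'$ over $v$, and trivial class at the other
sites over $v$. If $v=\dd$, let it also have square class $\delta(x)$. This is
possible because the exponents involved are pairwise coprime.
\item Let $u(y_u)=q_u-1$, and let $y_{u_r}$ be a unit which is not an $r$-th
power.
\item At all other places let $y_v=1$.
\end{itemize}
The image of this id\`ele in $V(C')$ is $\Phi(x)$, which lies in $\Sel(C')$ by
(P3). So Proposition \ref{elements} gives $y\in L^\times$ with $y\in y_vU_v$ for
all $v$.

The group generated by $\Gamma'$ and $y$ is supported on $C'$, and (P1) holds
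for the pair $x,y$. It follows that
\[
\varphi\gamma\mapsto\psi\{\gamma,x\}-\{\varphi\gamma,y\}
\]
is a homomorphism $\Gamma'\to T_L$. By Proposition \ref{correction} we may
change $y$, within the cosets $y_vU_v$, so that this homomorphism vanishes.

We claim that $y\notin\Gamma'L^{\times r}$ for every prime $r$. For
$r\nmid q_u-1$, this is seen from the valuation $u$. For odd $r\mid q_u-1$, it
is seen in the completion at $u_r$. Suppose finally that
$y\in\varphi(\gamma)L^{\times2}$. Then $\Phi(x)=\Phi(\gamma)$, so
$x\in\gamma K^{\times2}$ by Proposition \ref{lagrangian}. This is impossible, as
$\Gamma_1$ is saturated and $x$ generates $\Gamma_1/\Gamma$.

By the claim, $y$ has infinite order modulo $\Gamma'$, and $\Gamma'$ and $y$
generate a saturated group. Extend $\varphi$ by $\varphi(x)=y$. Condition (P2)
holds for the pairs $(\gamma,x)$ with $\gamma\in\Gamma$. It then holds on all of
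$\Gamma_1$, by bilinearity, antisymmetry and the identity $\{x,x\}=\{x,-1\}$.
\end{proof}

\begin{thm}\label{main}
Let $K$ and $L$ be plain number fields. Then $\KM_*(K)\cong\KM_*(L)$ as graded
rings if and only if $K$ and $L$ have the same signature and $T_K\cong T_L$.
\end{thm}
\begin{proof}
Assume that the signatures agree and that $T_K\cong T_L$. Let $C$, $C'$ and
$\delta$ be as in Lemma \ref{seed}, and put $\Gamma=\Gamma'=\{\pm1\}$. The group
$B_C$ is the product of $T_K$ and its $2$-primary component, which $h$ maps
isomorphically onto $\{\pm1\}^{r_1}$. The same holds for $L$. So an isomorphism
$T_K\to T_L$ extends to a map $\psi$ compatible with $h$. These data form a
partial isomorphism.

Enumerate the sites and the non-zero elements of both fields. Apply Lemmas
\ref{addsite} and \ref{addelement}, alternately from $K$ to $L$ and from $L$ to
$K$. This gives a chain of partial isomorphisms in which every site and every
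element eventually occurs. Its union consists of isomorphisms
$\varphi:K^\times\to L^\times$ and $\psi:\Kt(K)\to\Kt(L)$ with
$\psi\{x,y\}=\{\varphi x,\varphi y\}$. Hence $\KM_*(K)\cong\KM_*(L)$.

Conversely, the graded ring determines $T_K$ by Lemma \ref{divisible}, and $r_1$
by Theorem \ref{classical}(d). It also determines $-1$, the only element of
order two in $K^\times$. Since $|T_K|$ is odd, we have $\{-1,x\}=0$ if and only
if $x$ is totally positive and has even valuation at all odd places. By Lemma
\ref{parities}(a) and Proposition \ref{lagrangian}, there are $2^{r_2+1}$ square
classes of such elements. So the ring determines $r_2$.
\end{proof}

As $\Kt(\mathcal O_K)\cong(\zz/2)^{r_1}\times T_K$, this is the theorem stated
in the introduction.

\begin{cor}
Let $K$ be plain. Every finite subset of $\KM_*(K)$ is fixed pointwise by
$2^{\aleph_0}$ automorphisms of the graded ring. In particular, the relation
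$x+y=z$ on $K^\times$ is not first-order definable in the graded ring, even with
parameters.
\end{cor}
\begin{proof}
Choose a saturated group $\Gamma$ such that the given elements lie in the
subring generated by $\Gamma$. Choose a frame on which $\Gamma$ is supported,
and start the above construction from the identity maps. Each application of
Lemma \ref{addsite} allows infinitely many choices. The resulting automorphism
carries the kernel of $K^\times\to D_s$ to that of $K^\times\to D_{s'}$. By weak
approximation, distinct sites have distinct kernels. So different choices lead
to different automorphisms. Only finitely many of them preserve addition,
because $K$ has finitely many automorphisms.
\end{proof}

\section{Quadratic fields}\label{sectquad}

Let $K=\qq(\sqrt d)$ with $d$ squarefree and $d\ne\pm1,\pm2$, so that condition
(i) of Definition \ref{plain} holds. For odd $\ell$, the degree of $K(\mu_\ell)$
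over $\qq$ is prime to $\ell$, so this field does not contain $\mu_{\ell^2}$. A
completion above $\ell$ contains $\mu_\ell$ only if it is $\qq_3(\sqrt{-3})$,
which means that $d\equiv6\bmod9$. The primes occurring in condition (iii) are
$2$ and $3$, and also $5$ if $d=5$.

\begin{cor}
The fields $\qq(\sqrt3)$, $\qq(\sqrt5)$ and $\qq(\sqrt{13})$ have isomorphic
Milnor K-rings. So do the fields $\qq(\sqrt{10})$, $\qq(\sqrt{11})$ and
$\qq(\sqrt{53})$.
\end{cor}
\begin{proof}
The Birch--Tate formula $|\Kt(\mathcal O_K)|=w_2(K)\,|\zeta_K(-1)|$ holds for
real abelian fields, see \cite{Wil} and \cite[\S VI.8]{Wei}. For the six fields
at hand, $w_2(K)=24$, except that $w_2(\qq(\sqrt5))=120$. For a real quadratic
field of discriminant $D$, Siegel's formula \cite{Zag} reads
\[
60\,\zeta_K(-1)=\sum_{\substack{b\in\zz,\ b^2<D\\ b\equiv D\bmod2}}
\sigma_1\Bigl(\frac{D-b^2}{4}\Bigr),
\]
where $\sigma_1$ is the sum of divisors. Since $|\Kt(\mathcal O_K)|=4|T_K|$, we
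obtain the following table.
\[
\begin{array}{c|cccccc}
d&3&5&13&10&11&53\\\hline
60\,\zeta_K(-1)&10&2&10&70&70&70\\
|T_K|&1&1&1&7&7&7
\end{array}
\]
So all six fields are plain, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
There are imaginary examples as well. The tame kernels of $\qq(\sqrt{-11})$ and
$\qq(\sqrt{-19})$ are trivial, by Tate's appendix to \cite{BaTa} and by
\cite{Ska} respectively. Hence these two fields have isomorphic Milnor K-rings.
\end{rem}

Theorem \ref{main} does not cover fields which are not plain. If $\ell$ divides
$|T_K|$ and $[K(\mu_\ell):K]=2$, then the fields $E(\Gamma^{1/n})$ and $H$ in
the proof of Proposition \ref{sites} need not be linearly disjoint, and further
invariants may appear.

\begin{ques}
Which invariants classify the Milnor K-rings of arbitrary global fields?
\end{ques}

\begin{ques}
Are there infinitely many non-isomorphic number fields with the same Milnor
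K-ring? By Theorem \ref{main}, it would suffice to find infinitely many plain
imaginary quadratic fields with trivial tame kernel.
\end{ques}

\end{document}
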